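\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\newcommand{\alg}{\ensuremath{\mathcal{A}}}
\newcommand{\hard}{\ensuremath{\mathcal{A}^*}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Run}{\textsc{Run}}

\title{The Optimal Space-Time Trade-off for Stack-Based Algorithms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A stack algorithm has a read-only input, a stack, and a constant number of other variables. Barba, Korman, Langerman, Sadakane and Silveira showed that a linear-time stack algorithm can be executed in $O(n^{1+1/\log p})$ time with $O(p\log n/\log p)$ variables, for every $2\le p\le n$.

We obtain the same running time with $O(p\log n/\log^2 p)$ variables. Our transformation is deterministic and treats the algorithm as a black box.

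We also prove that the new trade-off is optimal. There are a linear-time stack algorithm and a constant $c>0$ such that, for $16\le p\le\sqrt n$, producing its output with $c\,p\log n/\log^2p$ variables takes $\Omega(n^{1+1/\log p})$ time. This bound is unconditional. It holds for arbitrary randomized algorithms, whether or not they simulate the stack.
\end{abstract}

\section{Introduction}

An algorithm that is short of memory can discard an intermediate result and compute it again later. When the input is read-only and the workspace is small, this is often the only option, and one would like to know how much time it must cost. In this paper we answer the question for algorithms whose only large data structure is a stack.

\textbf{Stack Algorithms.}
Barba {\em et al.}~\cite{bklss} isolated this class and designed a \emph{compressed stack} for it. Their main result~\cite[Theorem~2]{bklss} executes any linear-time stack algorithm in $O(n^{1+1/\log p})$ time with $O(p\log_p n)$ variables, where $2\le p\le n$ is a parameter. They ask whether the running time can be improved.

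We remove a factor $\log p$ from the workspace (Theorem~\ref{thm_upper}); Table~\ref{tab} gives some examples. Equivalently, with the same $O(p\log_pn)$ variables the running time drops to
\[
O\bigl(n^{1+1/(\log p+\log\log p)}\bigr).
\]
For $p=\log n$, say, this is faster by a factor $2^{\Theta(\log n\log\log\log n/(\log\log n)^2)}$. The improvement is absorbed by the hidden constants when $p=O(1)$, and also when $\log p=\Omega(\sqrt{\log n\log\log n})$.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c||c|c||c}
 & \multicolumn{2}{c||}{Variables} & \\ \cline{2-3}
Running Time & Barba {\em et al.}~\cite{bklss} & Theorem~\ref{thm_upper} & Notes\\ \hline
$O(n^{1+1/\log p})$ & $O(p\log n/\log p)$ & $O(p\log n/\log^2p)$ & $2\le p\le n$\\
$O(n^{1+\eps})$ & $O(\eps\,2^{1/\eps}\log n)$ & $O(\eps^2\,2^{1/\eps}\log n)$ & $p=2^{1/\eps}$\\
$O(n^{1+1/\log\log n})$ & $O(\log^2n/\log\log n)$ & $O(\log^2n/(\log\log n)^2)$ & $p=\log n$\\
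$O(n\,2^{\sqrt{\log n}})$ & $O(2^{\sqrt{\log n}}\sqrt{\log n})$ & $O(2^{\sqrt{\log n}})$ & $p=2^{\sqrt{\log n}}$\\ \hline
\end{tabular}
\caption{Old and new bounds for general stack algorithms.}
\label{tab}
\end{table}

\textbf{Optimality.}
Theorem~\ref{thm_lower} shows that the new bound is tight, up to constant factors in time and space, for all $16\le p\le\sqrt n$. At the lower end of this range the workspace is $\Theta(\log n)$, and at the upper end the running time is linear. The theorem concerns one fixed stack algorithm, with random access to its input, and applies to every method of producing the same output. In particular, $O(\log n)$ variables force $n^{1+\Omega(1)}$ time. Hence the general $O(n\log_pn)$ time bound that was announced in the conference version of~\cite{bklss}, and later withdrawn, cannot be recovered by any technique.

\textbf{Applications.}
The upper bound needs no problem-specific operation. It therefore applies directly to recursive programs with small activation records and to the recognition of deterministic context-free languages.

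\textbf{Paper Organization.}
Section~\ref{sec_prelim} fixes the model and reviews earlier work. Section~\ref{sec_upper} describes and analyzes the new data structure, and Section~\ref{sec_lower} proves the lower bound. These two sections can be read independently. Section~\ref{sec_app} gives the applications.

\section{Preliminaries and related work}\label{sec_prelim}

\subsection{Model of computation}

We use a word RAM with words of $\Theta(\log n)$ bits, and a \emph{variable} is a word. The input consists of $n$ read-only words. The output is a write-only stream. Memory used by recursive calls counts as workspace. Logarithms are in base two.

\subsection{Previous work on recomputing a stack}

The case in which all pushes precede all pops is well understood. It appears as linear recursion~\cite{chandra}, as checkpointing in automatic differentiation~\cite{griewank}, and as backward traversal of a list~\cite{mp}. In that case $O(\log n)$ variables cost only a logarithmic factor in time.

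Arbitrary sequences of pushes and pops were studied for deterministic pushdown automata. Cook~\cite{cook} simulated these in polynomial time with $O(\log^2n)$ bits. Mehlhorn~\cite{mehlhorn} and von Braunm\"uhl {\em et al.}~\cite{bcmv} obtained trade-offs, including a time-space product of $O(n^{1+\eps})$ when the input allows random access. Verbeek~\cite{verbeek} studied the pebble game on the graphs of such computations. His abstract, on which our comparison is based, reports a lower bound slightly below the best upper bound, both being about $n\,2^{\log n/\log(s/\log n)}$ for $s$ pebbles. For pebbling, the leading term of the exponent is thus due to him.

To compare the later results, write the workspace as $r\log n$ and the running time as $\Theta(n^{1+1/\ell})$. Barba {\em et al.} achieve $\ell=\log r+\log\log r\pm O(1)$. We show that the correct value is
\[
\ell=\log r+2\log\log r\pm O(1).
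\]
The compressed stack was implemented by Baffier {\em et al.}~\cite{bdk}, and it is the general method described in the survey~\cite{bkm}.\footnote{The survey abbreviates its running time as $n^{1+1/\log s}$ for $s\ge\log n$ variables. Taken literally this is stronger than what is proved in~\cite{bklss}, and by Theorem~\ref{thm_lower} it is false for polylogarithmic $s$.} We know of no earlier improvement of its bounds.

\subsection{Comparison with existing techniques}

From~\cite{bklss} and the work on pushdown automata we take the basic plan: store a few contexts, and rebuild the rest of the stack by running the algorithm again. We merge blocks as they age, much as in the exponential histograms of Datar {\em et al.}~\cite{dgim}. Two ingredients give the improvement. Each stored block remembers enough to skip the longest part of its own reconstruction. Also, each reconstruction shifts the hierarchy of blocks to suit the work that remains.

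The lower bound cuts the computation into time windows, following Borodin and Cook~\cite{bc}. Inside a window we use a variant of the \emph{ex post facto} pebbling argument for random oracles~\cite{dnw,dkw}. That argument needs an oracle much larger than the running time, whereas our input has only $n$ words. We replace an oracle call by the exclusive or of table cells chosen with an expander, in the spirit of Siegel's hash functions~\cite{siegel}.

\subsection{Stack algorithms}\label{sec_model}

A \emph{stack algorithm} \alg\ is a deterministic algorithm that uses $O(1)$ variables and a stack whose entries have $O(1)$ words. This includes the scheme of~\cite{bklss}, in which entries may be tuples and a constant number of top entries may be inspected: to inspect them, we pop them and push them back. We assume that \alg\ runs in linear time. Since constant factors will not matter, we number its steps $1,\dots,n$.

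The \emph{context} $c_t$ is the content of all variables after step $t$, including the program counter and the input pointers. Step $t$ is a push, a pop, or neither, as determined by $c_{t-1}$. It computes $c_t$ in constant time from $c_{t-1}$ and, for a pop, from the removed entry. We may assume that a push at step $u$ stores all of $c_u$, and we call this entry the \emph{element} $u$. We also assume that an element $0$ stays at the bottom of the stack throughout, and that the last step is a push.

For an element $u\ge1$, let $\pi(u)$ be the element directly below it. The \emph{gap} of $u$ is the interval of steps $(\pi(u),u]$, and its length is $g_u=u-\pi(u)$. Elements that are in the stack at the same time have disjoint gaps.

An interval $(b,z]$ is a \emph{segment} if $b\le z$ are elements and $b$ is still in the stack after step $z$. The steps of a segment pop only elements pushed within it, so they can be executed from $c_b$ alone. The \emph{survivors} of the segment are the elements of $(b,z]$ that are in the stack after step $z$. Their gaps partition the segment.

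\section{An optimal compressed stack}\label{sec_upper}

\subsection{Skipping the longest gap}

We begin with an informal calculation, which the proofs do not use. Let $\eps=1/\ell$, and suppose that executing a gap of length $g$ costs $g^{1+\eps}$. Consider a part of the stack that was built in $\ell g_0$ steps. If we store it as $\ell$ blocks of $g_0$ steps, then rebuilding it costs at most $\ell g_0^{1+\eps}$.

Suppose instead that we store only its first context and the context at the end of its longest gap. If that gap has length $xg_0$, then rebuilding costs at most
\[
(\ell-x)g_0\cdot(xg_0)^\eps=\ell g_0^{1+\eps}(1-\eps x)x^\eps\le \ell g_0^{1+\eps}(xe^{-x})^\eps\le\ell g_0^{1+\eps}.
\]
So two contexts do the work of $\ell$. This is the source of the factor $\ell\approx\log p$.

\subsection{The data structure}

Fix an integer $\ell\ge600$ (we have not tried to optimize constants), and set
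\[
\eps=1/\ell,\qquad \lambda=\lfloor\log\ell\rfloor,\qquad k=\lceil0.85\,\ell\rceil .
\]
We describe a recursive procedure $\Run(b,c_b,z,\omega)$ that executes a segment $(b,z]$. A call is a \emph{run}, its \emph{length} is $L=z-b$, and the integer $\omega$ is its \emph{phase}. Let $D(x)$ be the distance from $x$ to the set $\omega+\ell\mathbb Z$. For $i\ge0$ put
\[
\kappa_i=2^{\,\ell-\lambda+16-\lfloor D(i-\lambda)/20\rfloor},\qquad A_i=2^i\kappa_i .
\]
The function $D$ is $1$-Lipschitz and at most $\ell/2$, and it takes each value at most twice on $\ell$ consecutive integers. Hence
\begin{equation}\label{eq_kappa}
\kappa_i\ge2^{0.9\ell}\ge2^k,\qquad
\kappa_j\le2^{\lceil|i-j|/20\rceil}\kappa_i,\qquad
\sum_{j=i}^{i+\ell-1}\kappa_j=O(2^\ell/\ell).
\end{equation}
In particular, the $A_i$ are nondecreasing powers of two, so $A_i$ divides $A_{i+1}$.

A \emph{block of rank $i$} is an interval $[a2^i,(a+1)2^i)$ with $a$ an integer. A \emph{piece of rank $i$} is a nonempty set $Q$ of consecutive stack elements contained in one block of rank $i$. We write $Q^+=Q\setminus\{\min Q\}$. A piece is stored in $O(1)$ variables, which hold
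\begin{itemize}
\item its rank, $\min Q$, $\max Q$, and the context of $\min Q$;
\item if $|Q|>1$, an element $v\in Q^+$ with the longest gap, together with $\pi(v)$ and $c_v$.
\end{itemize}
Two adjacent pieces $Q_1,Q_2$ can be merged in constant time. Indeed, the only new gap is $(\max Q_1,\min Q_2]$, and the context at its end is stored.

A run keeps its stack as a list of pieces. The \emph{rank of an element} is the rank of its piece. The list starts as the single piece $\{b\}$, of rank $0$. For $t=b+1,\dots,z$, the run first performs the sweeps due at time $t$ and then executes step $t$. At the end it returns its list.

\textbf{Sweeps.}
For $i=1,2,\dots$, as long as $A_i$ divides $t$ and $A_i\le t-b$, we perform an \emph{$i$-sweep}. It gives rank $i$ to every piece of rank $i-1$ whose elements are smaller than $t-A_i$. Two such pieces are merged if they lie in the same block of rank $i$. We regard all the resulting pieces as newly created.

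\textbf{Push operation.}
We append the piece $\{t\}$ with rank $0$.

\textbf{Pop operation.}
While the top piece has more than one element, we reconstruct it as described next. Once it is a singleton its context is at hand, and we remove it.

\textbf{Piece reconstruction.}
Let $Q$ be the top piece, let $i$ be its rank, and let $v$ be its stored element. Set $\omega'=\lceil\log g_v\rceil$ and call
\[
\Run(\min Q,\,c_{\min Q},\,\pi(v),\,\omega')\qquad\text{and}\qquad\Run(v,\,c_v,\,\max Q,\,\omega').
\]
The gap of $v$ is not executed. We give the returned pieces rank $i'=\max\{i-k,0\}$ and merge those that share a block of that rank, doing so as soon as each call returns. The resulting pieces, at most $2^k$ in number, replace $Q$.

\medskip
The whole algorithm is $\Run(0,c_0,n,0)$, which simply continues until \alg\ halts. Only this outermost run writes output.

For $i\ge1$, call an element in the stack of a run \emph{$i$-demoted} if its rank is less than $i$ but was at least $i$ earlier in the same run.

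\begin{lemma}\label{lem_struct}
A run of length $L$ executes its segment correctly, and returns pieces that partition the set consisting of $b$ and the survivors. Between operations it satisfies the following.
\begin{enumerate}
\item[(a)] The blocks of its pieces are pairwise disjoint, and ranks do not increase from bottom to top.
\item[(b)] After an $i$-sweep at time $t$, all elements smaller than $t-A_i$ have rank at least $i$. There are at most $L/A_i$ such sweeps, and a rank $i\ge1$ occurs only if $A_i\le L$.
\item[(c)] All $i$-demoted elements lie in one block of rank $i+k-1$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use induction on $L$. Nested runs are shorter, because they omit a gap.

Consider the reconstruction of a piece $Q$ of rank $i$. The part of the stack below an element never changes while that element is present. So the two calls execute segments, and together they return a partition of $Q$. They have length less than $2^i$. By (b) for these calls and by~\eqref{eq_kappa}, a returned piece of rank $j\ge1$ has $2^{j+k}\le A_j<2^i$, where $A_j$ is taken with phase $\omega'$. Hence every returned piece fits in a block of rank $i'$. Since $i'<i$ and pieces of rank $0$ are singletons, the pop operation terminates and finds the correct context.

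For $i\ge2$, an $i$-sweep directly follows an $(i-1)$-sweep, and $A_{i-1}\le A_i$. This gives the first claim of (b) by induction on $i$. An $i$-sweep occurs only at multiples of $A_i$ in $[b+A_i,z]$, and no element reaches rank $i$ or more without one. This gives the rest of (b).

A push preserves (a), because all existing blocks end before the current step. A removal or a reconstruction clearly preserves it. An $i$-sweep replaces the rank $r$ by $\max\{r,i\}$ on a bottom part of the stack, so the ranks stay ordered. Let $B$ be the new block of a promoted piece. Since $2^i$ divides $t-A_i$, the block $B$ lies before $t-A_i$. By disjointness it meets no block of an existing piece of rank at least $i$. So any other piece whose block meets $B$ has rank $i-1$, and is merged with the promoted one.

For (c), elements become $i$-demoted only when a piece with rank in $[i,i+k-1]$ is reconstructed. That piece is on top, so by (a) no element is $i$-demoted just before. Thus all $i$-demoted elements come from the most recently reconstructed piece of this kind.
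\end{proof}

Define the \emph{cost} of a run as its length plus the costs of its reconstructions. The cost of a reconstruction is $g_v/2$ plus the costs of its two runs.

\begin{lemma}\label{lem_space}
The algorithm uses $O\bigl((2^\ell/\ell)(1+(\log n)/\ell)\bigr)$ variables. Its running time is at most a constant times the cost of the outermost run.
\end{lemma}
\begin{proof}
We first show that a run holds $O(\kappa_i)$ pieces of rank $i$ at any time $t$. If an element is smaller than $t-2A_{i+1}$, then it had rank at least $i+1$ after the last $(i+1)$-sweep before time $t$. So an element of rank $i$ either lies in $[t-2A_{i+1},t]$ or is $(i+1)$-demoted. By Lemma~\ref{lem_struct}(a) and (c), there are at most $4\kappa_{i+1}+2+2^k=O(\kappa_i)$ pieces of rank $i$.

Let $R_0,\dots,R_h$ be the runs active at some moment, from the outermost inward. For $j<h$, let $i_j\ge1$ be the rank of the piece that $R_j$ is reconstructing. Put $i_{-1}=\log n$ and $i_h=0$. By Lemma~\ref{lem_struct}(b) and~\eqref{eq_kappa} we have $i_j\le i_{j-1}-0.9\ell$ for $j<h$, so $h=O((\log n)/\ell)$. The pieces of $R_j$ have ranks between $i_j$ and $i_{j-1}$, apart from at most $2^k$ pieces obtained from a first nested call. By~\eqref{eq_kappa}, $R_j$ therefore uses
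\[
O\bigl((2^\ell/\ell)(1+(i_{j-1}-i_j)/\ell)\bigr)
\]
variables. Summing over $j$ proves the space bound. The lists can be kept one above the other in a single array.

An $i$-sweep only needs to scan the pieces of rank less than $i$, which are at the top of the list. There are $O(\sum_{j<i}\kappa_j)=O(2^{i/20}\kappa_i)$ of them. The sweeps of a run thus take $O(\sum_i(L/A_i)2^{i/20}\kappa_i)=O(L)$ time. In a reconstruction, computing $\omega'$ takes $O(g_v)$ time, and a call of length $L'$ returns at most $L'+1$ pieces to merge. Everything else takes constant time per step or per reconstruction.
\end{proof}

\subsection{Running time}

We would like to charge $g^\eps$ for each step of a gap of length $g$. We will charge slightly more when $\log g$ is far from $\omega+\ell\mathbb Z$. Define $\Phi_\omega$ on the positive reals by
\[
\Phi_\omega\bigl(2^{\omega+(j+\theta)\ell}\bigr)=(1+\theta)\,2^{\eps\omega+j}\qquad(j\in\mathbb Z,\ 0\le\theta\le1).
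\]
We omit the subscript when it is the phase of the run under discussion.

\begin{lemma}\label{lem_phi}
The function $\Phi$ is increasing, $\Phi(2^\omega)=2^{\eps\omega}$, and $\Phi(2^\ell x)=2\Phi(x)$. For $x>0$ and $y\ge0$,
\[
\bigl(1+0.12\,\eps D(\log x)\bigr)x^\eps\le\Phi(x)\le1.07\,x^\eps,
\qquad
e^{\eps y/2}\le\frac{\Phi(2^yx)}{\Phi(x)}\le e^{\eps y}.
\]
\end{lemma}
\begin{proof}
The first three claims are immediate. The ratio $\Phi(x)/x^\eps=(1+\theta)2^{-\theta}$ is concave on $[0,1]$. It equals $1$ at both ends and exceeds $1.06$ at $\theta=1/2$. Its maximum is $2/(e\ln2)<1.07$. Since $\min\{\theta,1-\theta\}=\eps D(\log x)$, the first pair of inequalities follows. The second pair holds because the derivative of $\ln\Phi(2^y)$ with respect to $y$ is $\eps/(1+\theta)$.
\end{proof}

A piece with more than one element was created by a sweep or by a reconstruction. In the first case we call its reconstruction \emph{primary}. The \emph{budget} of a primary reconstruction of a piece $Q$ of rank $i$ is
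\[
\sum_{u\in Q^+}g_u\bigl(\Phi(A_i)-\Phi(g_u)\bigr).
\]
We first bound the sum of the budgets, and then show that they pay for all reconstructions. Let $\delta=\eps/10$.

\begin{lemma}\label{lem_budget}
Consider a run of length $L$ whose set of survivors is $V$. The budgets of its own primary reconstructions add up to at most
$\sum_{u\in V}g_u\Phi(g_u)-L+\delta L^{1+\eps}$.
\end{lemma}
\begin{proof}
The sum has one term for each pair $(u,Q)$ such that $Q$ undergoes a primary reconstruction and $u\in Q^+$. The rank of a pair is the rank of $Q$. If $u$ is popped during the run and occurs in some pair, we call its earliest pair of maximum rank \emph{useful}. All other pairs, including those of survivors, are \emph{wasted}.

\emph{Useful pairs.} Fix a step $t$ of the run. Let $u_1<\dots<u_h\le z$ be the elements whose gaps contain $t$. For $j<h$ we have $\pi(u_{j+1})<u_j<u_{j+1}$. Hence $u_j$ is pushed and popped within the gap of $u_{j+1}$, and $g_{u_j}\le g_{u_{j+1}}$. It follows that $u_h$ is the survivor whose gap contains $t$.

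Suppose that $u_j$ has a useful pair of rank $i$. It was promoted by an $i$-sweep, so it stayed in the stack for more than $A_i$ steps, and thus $A_i\le g_{u_{j+1}}$. The values $\Phi(A_i)-\Phi(g_{u_j})$ of these useful pairs therefore add up to at most
\[
\sum_{j<h}\bigl(\Phi(g_{u_{j+1}})-\Phi(g_{u_j})\bigr)\le\Phi(g_{u_h})-1 .
\]
Summing over $t$, the useful pairs contribute at most $\sum_{u\in V}g_u\Phi(g_u)-L$.

\emph{Wasted pairs.} Fix a rank $i\ge1$ with $A_i\le L$. An \emph{inspection} is the moment just before an $i$-sweep, or the end of the run. There are at most $2L/A_i$ inspections. We assign each wasted pair $(u,Q)$ of rank $i$ to an inspection at which $u$ is $i$-demoted.

The reconstruction of $Q$ makes $u$ $i$-demoted. If $u$ is still in the stack at the next inspection, we choose that inspection. Otherwise $u$ is popped, and all its later pairs have rank less than $i$. As $(u,Q)$ is wasted, $u$ must have an earlier pair of rank at least $i$. So $u$ was $i$-demoted just before the sweep that created $Q$, and we choose that inspection. Each of the two rules assigns at most one pair of a given element to a given inspection.

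An element in a pair of rank $i$ has $g_u<2^i$. By Lemma~\ref{lem_struct}(c), the elements assigned to one inspection have disjoint gaps of total length at most $2^{i+k-1}+2^i\le2^{i+k}$. Put $a_i=2^{i+0.9\ell}$, so that $a_i\le A_i$. The wasted pairs contribute at most
\[
\sum_{i:\,A_i\le L}\frac{2L}{A_i}\cdot2\cdot2^{i+k}\cdot1.07A_i^\eps
\;\le\;4.28\,L\,2^{k-0.9\ell}\sum_{i:\,a_i\le L}a_i^\eps
\;\le\;18\,\ell\,2^{-\ell/20}L^{1+\eps}.
\]
Here we used $A_i^{\eps-1}\le a_i^{\eps-1}$ and $1/(1-2^{-\eps})\le2\ell$. For $\ell\ge600$ the result is at most $\delta L^{1+\eps}$.
\end{proof}

\begin{lemma}\label{lem_cost}
A run of length $L$ whose set of survivors is $V$ has cost at most $\sum_{u\in V}g_u\Phi(g_u)+\delta L^{1+\eps}$.
\end{lemma}
\begin{proof}
We use induction on $L$, for all phases at once. The case $L=0$ is trivial.

The \emph{family} of a primary reconstruction consists of itself, the reconstructions of the pieces it creates, those of the pieces they create, and so on. Every reconstruction made by the run belongs to exactly one family. By Lemma~\ref{lem_budget}, it suffices to show that each family costs no more than the budget of its primary member.

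Consider first any reconstruction, of a piece $Q$ of rank $i$, with $v$ and $\omega'$ as in its definition. Its two runs are shorter than $2^i$, and their survivors are the elements of $Q^+\setminus\{v\}$. Moreover $\Phi_{\omega'}(g_v)\ge g_v^\eps\ge1$, which gives $g_v/2\le g_v\Phi_{\omega'}(g_v)-g_v^{1+\eps}/2$. By induction, the reconstruction costs at most
\begin{equation}\label{eq_one}
\sum_{u\in Q^+}g_u\bigl(\Phi_{\omega'}(g_u)+\delta2^{\eps i}\bigr)-\tfrac12g_v^{1+\eps}.
\end{equation}

Now let this reconstruction be primary. For $u\in Q^+$, let $r_u\ge0$ be the largest integer with $g_u<2^{i-r_uk}$. The other pieces $Q'$ reconstructed in the family have ranks $i-k,i-2k,\dots$, and satisfy $(Q')^+\subseteq Q^+$. An element $u$ lies in $(Q')^+$ for at most one piece of each rank, and only if its gap is shorter than a block of that rank. So it does so for at most $r_u$ of these pieces.

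For these later reconstructions we use~\eqref{eq_one} without its negative term, and we bound the value of the potential at $g_u$ by $1.07g_u^\eps$. Since $2^{-\eps k}<0.555$, the terms with $\delta$ form a geometric series with sum at most $3\delta2^{\eps i}$. Finally, $\sum_{u\in Q^+}g_u<2^i$, so we can spread the negative term of the primary reconstruction over $Q^+$. The family thus costs at most $\sum_{u\in Q^+}g_u\chi_u$, where
\[
\chi_u=\Phi_{\omega'}(g_u)+1.07\,r_u\,g_u^\eps+3\delta2^{\eps i}-2^{-i-1}g_v^{1+\eps}.
\]
It remains to prove that $\chi_u\le\Phi(A_i)-\Phi(g_u)$.

\emph{Case $r_u\ge1$.} We have $g_u^\eps\le0.555^{r_u}2^{\eps i}$, and $(r+2)\,0.555^r$ decreases for $r\ge1$. Hence
\[
\chi_u+\Phi(g_u)\le\bigl(1.07\,(r_u+2)\,0.555^{r_u}+3\delta\bigr)2^{\eps i}
\le1.8\cdot2^{\eps i}\le2^{0.9}\,2^{\eps i}\le A_i^\eps\le\Phi(A_i).
\]

\emph{Case $r_u=0$.} Put
\[
x=\max\{\omega',\,i-\lambda\},\qquad y=x-(i-\lambda)\ge0,\qquad X=2^{\eps x}.
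\]
Then $g_u\le g_v\le2^{\omega'}\le2^x$, so $\Phi_{\omega'}(g_u)\le2^{\eps\omega'}\le X$. This is where the choice of the new phase matters. Also $3\delta2^{\eps i}\le6\delta X\le\eps X$. If $y>0$ then $g_v>2^{x-1}$, and so
\[
2^{-i-1}g_v^{1+\eps}\ge X2^{y-\lambda}/8\ge\eps X2^y/8 .
\]
For every $y\ge0$ we obtain
\begin{equation}\label{eq_chi}
\chi_u\le X\Bigl(1+\eps\Bigl(1-\frac{2^y-1}8\Bigr)\Bigr).
\end{equation}

Next let $\beta=1.05\,y+0.05\,D(x)$. Since $D(i-\lambda)\le D(x)+y$, the definition of $A_i$ gives $\log A_i\ge x+\ell+16-\beta$. By Lemma~\ref{lem_phi},
\[
\Phi(A_i)\ge2e^{\eps(8-\beta)}\Phi(2^x)\ge(2+16\eps-2\eps\beta)\,\Phi(2^x).
\]
We subtract $\Phi(g_u)\le\Phi(2^x)$ and apply Lemma~\ref{lem_phi} to each term:
\begin{align*}
\Phi(A_i)-\Phi(g_u)&\ge\Phi(2^x)+16\eps\,\Phi(2^x)-2\eps\beta\,\Phi(2^x)\\
&\ge X\bigl(1+0.12\,\eps D(x)+16\eps-2.14\,\eps\beta\bigr)\;\ge\;X\bigl(1+\eps(16-3y)\bigr).
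\end{align*}
This is at least the right side of~\eqref{eq_chi}, because $3y\le15+(2^y-1)/8$ for all integers $y\ge0$.
\end{proof}

\begin{theorem}\label{thm_upper}
Let \alg\ be a stack algorithm with running time $O(n)$, and let $2\le p\le n$. The output of \alg\ can be produced deterministically in $O(n^{1+1/\log p})$ time with $O(p\log n/\log^2p)$ variables.
\end{theorem}
\begin{proof}
Take $\ell=\max\{600,\lceil\log p\rceil\}$. By Lemmas~\ref{lem_phi} and~\ref{lem_cost}, the outermost run costs at most $(1.07+\delta)n^{1+1/\ell}$. Both bounds now follow from Lemma~\ref{lem_space}.
\end{proof}

Replacing $p$ by $\min\{p\log p,n\}$ gives the form stated in the introduction. The transformation only copies contexts and executes steps of \alg, so it needs random access to the input only if \alg\ does.

\section{A matching lower bound}\label{sec_lower}

Throughout this section $n$ is sufficiently large. We fix an integer $\ell\ge2$ and put $\eps=1/\ell$ and $m=2^{\ell-2}$.

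\subsection{A hard stack algorithm}

\textbf{The graph.}
We define a directed graph $G_j$, which consists of a path through all its vertices and some \emph{long edges}. For $1\le j<\ell$ it is just a path on $2^j-1$ vertices. For $j\ge\ell$ its path runs through the following, in this order:
\begin{itemize}
\item $m$ copies $B_1,\dots,B_m$ of $G_{j-\ell+1}$;
\item one copy $W$ of $G_{j-1}$;
\item $m$ new vertices $e_m,\dots,e_1$.
\end{itemize}
For each $i$ we add a long edge from the last vertex $b_i$ of $B_i$ to $e_i$. By induction $G_j$ has $2^j-1$ vertices. Its long edges do not cross, and each vertex has at most one incoming and one outgoing long edge. The point of the construction is that the result of $B_i$ must either be computed twice or occupy memory during all of $W$.

Let $G$ be a disjoint union of copies of one graph $G_j$, which we call its \emph{components}, and let $N$ be its number of vertices.

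\textbf{The table.}
Let $\Lambda=4\lceil\log n\rceil$. We use two standard facts about expanders.

First, the Margulis--Gabber--Galil graph on $\mathbb Z_r^2$ is $8$-regular, and its nontrivial eigenvalues are at most $5\sqrt2$ in absolute value~\cite[Section~8]{hlw}. We take a fixed power of it. For every power of four $M$, this gives a regular graph $E$ on $M$ vertices whose normalized nontrivial eigenvalues are at most $1/64$ in absolute value. Its degree is a constant power of two, and neighbors can be computed in constant time.

Second, suppose that the normalized nontrivial eigenvalues of a regular graph are at most $\alpha$ in absolute value. A random walk from a uniform vertex lies in a given set of density $\rho$ at $h$ given times with probability at most $(\rho+\alpha)^{h-1}$~\cite[Section~3]{hlw}. Hence, for a random walk $(y_1,\dots,y_\Lambda)$ in $E$ and a set $Z$ of at most $M/64$ vertices,
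\begin{equation}\label{eq_walk}
\Pr[\,y_i\in Z\text{ for at least }\Lambda/2\text{ indices }i\,]\le2^\Lambda\,32^{1-\Lambda/2}\le32\,n^{-6}.
\end{equation}

We identify walks with bit strings of length $O(\log n)$, which give the first vertex and the edge choices. A \emph{label} is a pair $x=(x^0,x^1)$ of such strings, so it fits in $O(1)$ words. The table $H$ has a \emph{cell} $(i,y)$ for each $1\le i\le\Lambda$ and each vertex $y$ of $E$, and every cell holds a label. We let $M$ be the largest power of four for which $H$ fits in $n/2$ words. Thus $M=\Theta(n/\log n)$. We will choose $G$ so that $\Lambda N\le M/4$.

Every vertex $v$ of $G$ has a set $C_v$ of $\Lambda$ cells and a label $x_v$. If $v$ is the first vertex of the $r$-th component, then $C_v$ consists of the cells $(i,y)$ in which $y$ is the $r$-th vertex of $E$. Otherwise, let $u$ precede $v$ on the path. Take the string $x_u^0\oplus x_{u'}^1$ if there is a long edge from $u'$ to $v$, and the string $x_u^0$ if no long edge enters $v$. If this string is the walk $(y_1,\dots,y_\Lambda)$, then $C_v=\{(i,y_i):1\le i\le\Lambda\}$. In all cases,
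\begin{equation}\label{eq_label}
x_v=\bigoplus_{a\in C_v}H[a].
\end{equation}

\textbf{The algorithm.}
The input of \hard\ consists of $H$ and a list of at most $n/\Lambda$ entries. The list enumerates the vertices of $G$ in path order, component by component, and does so $\lfloor n/(\Lambda N)\rfloor$ times. Each enumeration is a \emph{round}. An entry gives the vertex and its component, and says whether the vertex starts or ends a component or a long edge.

The algorithm scans the list and keeps the label of the previous vertex. At a vertex $v$ it pops a label if a long edge ends there, computes $x_v$, and pushes $x_v$ if a long edge starts there. If $v$ ends a component, it prints $(v,x_v)$. An entry takes $O(\Lambda)$ time, so \hard\ is a stack algorithm with running time $O(n)$. It does not depend on $\ell$ or on $G$.

\textbf{The input distribution.}
Any assignment of labels to the vertices determines the sets $C_v$. We call the assignment \emph{separated} if these sets are pairwise disjoint. The cells of a random walk meet the union of at most $N$ given sets $C_v$ with probability at most $\Lambda N/M\le1/4$. So separated assignments exist: fix all strings $x_v^1$, and choose the strings $x^0_v$ one at a time along the paths.

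We pick a separated assignment uniformly at random, and then pick $H$ uniformly among the tables that satisfy~\eqref{eq_label}. On this input, \hard\ computes exactly the chosen labels.

\subsection{What a small workspace can remember}

Fix $G$, and consider a deterministic machine with at most $2^S$ states. In each \emph{action} it either probes a cell of $H$ or prints a pair consisting of a vertex and a label. The action depends only on the state, and the next state depends only on the state and the value read. All other computation is free.

Consider a sequence of consecutive actions, and ignore everything that happened before it. A vertex $u$ is \emph{completed} when all cells of $C_u$ have been probed. It is \emph{used} as soon as $\Lambda/2$ cells of $C_v$ have been probed for some successor $v$ of $u$, or $(u,x_u)$ has been printed. The sets $C_v$ are disjoint, so a vertex cannot become used and completed in the same action. The sequence \emph{presupposes} $u$ if $u$ becomes used while it is not yet completed.

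\begin{lemma}\label{lem_memory}
Let $T=M/64$ and $h=\lceil(S+2)/\log n\rceil$. With probability at least $3/4$, every sequence of at most $T$ actions, from any state, presupposes fewer than $3h$ vertices.
\end{lemma}
\begin{proof}
A vertex presupposed by a sequence is also presupposed by its extensions, so it is enough to consider the first $T$ actions from each state. A vertex shares a successor with at most two other vertices. So any $3h$ vertices include $h$ of which no two share a successor.

Fix such a set $U$ of size $h$ and a starting state, and condition on the labels outside $U$. We bound the probability that all of $U$ is presupposed. Let $K\ge n^6$ be the number of possible labels.

The labels of $U$ are uniformly distributed over the choices that give a separated assignment. There are at least $(K/2)^h$ such choices. To see this, choose the labels one at a time. The label of $u$ determines the cells of its successors, of which there are at most two, and a uniform label gives them independent uniform walks. So it causes a collision with probability at most $2\Lambda N/M\le1/2$.

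We may generate the answers to the probes as follows. Take an independent, uniformly random table $H'$. Answer the first probe of a cell from $H'$, unless the probe completes a vertex $v$. In that case return the value that makes~\eqref{eq_label} true for $v$. Answer a repeated probe as before. For every separated assignment, this gives the answers their correct distribution. Fix $H'$ as well.

Call a separated choice of the labels of $U$ \emph{bad} if all of $U$ is then presupposed. We count the bad choices by showing how to decode them. The decoder is told, for each $u\in U$, the action at which $u$ becomes used. It simulates the machine.

When it reaches the action given for $u$, and before answering it, the decoder lists the \emph{candidates} for $x_u$. These are the label printed by this action, if any, and the labels that would give a successor of $u$ at least $\Lambda/2$ probed cells, counting the current probe. It can make this list because the other predecessors of those successors lie outside $U$. By~\eqref{eq_walk} there are at most $1+64n^{-6}K\le65n^{-6}K$ candidates. The decoder is told which one is $x_u$.

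The decoder can also answer every probe. If a vertex $v$ has a predecessor whose label is not yet decoded, then that predecessor is not yet used. Hence fewer than $\Lambda/2$ cells of $v$ have been probed, and the probe does not complete $v$. For every other vertex $v$, the decoder knows $C_v$. If the probe completes such a vertex, then $x_v$ is known too, because either $v\notin U$ or $v$ has already been used.

Thus there are at most $(65\,Tn^{-6}K)^h$ bad choices, and their probability is at most $(130\,Tn^{-6})^h$. We sum over all states and all sets $U$. Since $N,T\le n$, the total is at most $2^S(130\,NTn^{-6})^h\le2^Sn^{-h}\le1/4$.
\end{proof}

\subsection{Counting the probes}

Fix an input from our distribution and a finite sequence of consecutive actions, numbered from $1$. Let $P_t$ be the set of vertices presupposed by the actions after the $t$-th. Let $f_t(v)$ be the time at which those actions complete $v$, or $\infty$ if they never do. By definition:
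\begin{quote}
$(*)$\quad If $u\notin P_t$ and the actions in $(t,t']$ use $u$, then $f_t(u)<t'$.
\end{quote}

Let $F$ be one of the copies of a graph $G_j$ that occur, at any depth, in the construction of $G$. Let $a$ and $z$ be its first and last vertices. We say that a \emph{traversal} of $F$ starts at time $t$ if $P_t\cap F=\emptyset$ and $f_t(z)<\infty$. By $(*)$, the function $f_t$ is then finite and increasing along the path of $F$. The \emph{work} of the traversal is the number of probes made during $(t,f_t(z)]$ to cells of vertices of $F$. Its \emph{load} is the maximum of $|P_{t'}\cap F|$ over $f_t(a)\le t'\le f_t(z)$.

\begin{lemma}\label{lem_work}
A traversal of a copy of $G_j$ with load at most $\sigma$ has work at least
\[
w_j(\sigma)=\frac\Lambda4\,2^{(1+\eps)j}e^{-\sigma/m}.
\]
\end{lemma}
\begin{proof}
We use induction on $j$. Every vertex of the copy is completed, so the work is at least $\Lambda(2^j-1)$. For $j<\ell$ this suffices, since $2^{\eps j}\le2$.

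Let $j\ge\ell$, and let the traversal start at $t$. Traversals of $B_1,\dots,B_m$ and of $W$ also start at $t$. Let $t_1$ and $t_2$ be the values of $f_t$ at the first and last vertices of $W$. The traversals of the $B_i$ have load at most $\sigma$ and end before $t_1$.

Call $B_i$ \emph{held} if it meets $P_{t'}$ for every $t'\in[t_1,t_2]$, and let $q$ be the number of held copies. The traversal of $W$ has load at most $\sigma-q$.

Suppose that $B_i$ is not held, and pick $t'\in[t_1,t_2]$ with $P_{t'}\cap B_i=\emptyset$. The vertex $u$ that precedes $e_i$ on the path satisfies $u\notin P_t$ and $f_t(u)\ge t_2$. By $(*)$, fewer than $\Lambda/2$ cells of $e_i$ are probed during $(t,t_2]$. So more than $\Lambda/2$ of them are probed during $(t',f_t(e_i)]$, and these actions use $b_i$. Applying $(*)$ again gives $f_{t'}(b_i)<f_t(e_i)$. Hence a second traversal of $B_i$ starts at $t'$, after the first one has ended. It ends before $f_t(e_i)$, and its load is at most $\sigma$.

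Different vertices have disjoint sets of cells, so no probe is counted in two of these traversals. By induction, the work is at least $(2m-q)\,w_{j-\ell+1}(\sigma)+w_{j-1}(\sigma-q)$. We divide by $w_j(\sigma)$ and use $2^{-(1+\eps)(\ell-1)}=2^{\eps-1}/(2m)$. The quotient is
\[
2^{\eps-1}\Bigl(1-\frac q{2m}\Bigr)+2^{-1-\eps}e^{q/m}
\;\ge\;\frac{2^\eps+2^{-\eps}}2+\frac q{2m}\bigl(2^{-\eps}-2^{\eps-1}\bigr)\;\ge\;1,
\]
where the last step uses $\eps\le1/2$.
\end{proof}

\begin{theorem}\label{thm_lower}
There is a constant $c>0$ such that the following holds for all large $n$ and all $16\le p\le\sqrt n$. Every algorithm that produces the output of \hard\ with at most $c\,p\log n/\log^2p$ variables has worst-case running time $\Omega(n^{1+1/\log p})$. This remains true for randomized algorithms that err with probability at most $1/3$.
\end{theorem}
\begin{proof}
Set
\[
\ell=\lfloor\log p\rfloor-2,\qquad \sigma=\Bigl\lfloor\frac{p\log n}{100\log^2p}\Bigr\rfloor .
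\]
Note that $\sigma$ tends to infinity with $n$, uniformly in $p$. Let $j$ be the largest integer with $\sigma\Lambda2^{(1+\eps)j}\le T=M/64$. Since $p\le\sqrt n$, we have $j\ge1$. Let $G$ consist of $2\sigma$ copies of $G_j$. Then $N\le2\sigma2^j$, and $\Lambda N\le M/4$ as required.

We may assume that the algorithm takes at most $n^2$ time. Give it a separate random string for the computation that precedes each action, and add an action counter to its state. By averaging, we can fix these strings so that it is correct with probability at least $2/3$ over our input distribution. It is now a deterministic machine with $S=O((c\sigma+1)\log n)$. If $c$ is small enough, then $3h\le\sigma$ in Lemma~\ref{lem_memory}. So there is an input on which the algorithm is correct and every sequence of at most $T$ actions presupposes fewer than $\sigma$ vertices.

Cut the computation on this input after the last output of each round. We claim that each resulting part has at least $\sigma w_j(\sigma)$ actions. If it has more than $T$ actions, this follows from the choice of $j$. Otherwise, all its sets $P_t$ have fewer than $\sigma$ vertices. At least $\sigma$ components are disjoint from $P_0$, and the part prints the label of the last vertex of each. By $(*)$ each of these components is traversed, with load at most $\sigma$. The claim now follows from Lemma~\ref{lem_work}.

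There are at least $n/(4\sigma\Lambda2^j)$ rounds, so the running time is at least
\[
\frac n{16}\,2^{\eps j}e^{-\sigma/m}.
\]
By the choice of $j$ we have $2^{(1+\eps)j}=\Omega(n/(p\log^3n))$, and $2^{\eps j}$ is this quantity raised to the power $1/(\ell+1)$. Furthermore,
\[
\frac1{\log p}+\frac1{\log^2p}\le\frac1{\ell+1}\le\frac2{\log p},\qquad m\ge\frac p{32}.
\]
Put $\zeta=\sqrt{\log n}/\log p$. For large $n$ we have $6\log\log n\le\sqrt{\log n}$, and so
\[
n^{1/(\ell+1)}\ge n^{1/\log p}\,2^{\zeta^2},\qquad
(p\log^3n)^{1/(\ell+1)}\le4\cdot2^{\zeta},\qquad
e^{\sigma/m}\le e^{0.32\,\zeta^2}\le2^{\zeta^2/2}.
\]
The running time is therefore $\Omega(n^{1+1/\log p}\,2^{\zeta^2/2-\zeta})$. Since $\zeta^2/2-\zeta\ge-1/2$, the theorem follows.
\end{proof}

{\bf Remark.} The algorithm \hard\ uses random access only to read $H$. We may instead regard $H$ as a unit-cost subroutine of \hard, which then reads its input once, from left to right. The same proof applies to every transformation that treats this subroutine as a black box.

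\section{Applications}\label{sec_app}

A deterministic recursive program with $O(1)$ global variables and $O(1)$ variables per call is a stack algorithm. Theorem~\ref{thm_upper} applies to it with $n$ equal to its running time, whatever the shape of its recursion tree, provided that pointers into its input fit in a variable. The shape need not be known in advance.

A deterministic context-free language is accepted in linear time by a deterministic pushdown automaton, which is also a stack algorithm. Theorem~\ref{thm_upper} thus gives the following refinement of the random-access bound of~\cite{bcmv}.

\begin{theorem}
For $2\le p\le n$, every deterministic context-free language can be recognized on a word RAM in $O(n^{1+1/\log p})$ time with $O(p\log^2n/\log^2p)$ bits of workspace.
\end{theorem}

The algorithms for convex hulls, monotone triangulations and visibility polygons considered in~\cite{bklss} are covered as well. That paper also gives faster methods for them that use their geometry, and we claim no new bounds for these three problems.

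\section{Conclusions}

For running times between $n^{5/4}$ and linear, the space-time trade-off for general stack algorithms is now known up to constant factors: time $\Theta(n^{1+1/\log p})$ corresponds to $\Theta(p\log n/\log^2p)$ variables. The constants in our upper bound are very large, and we have not examined whether skipping the longest gap helps in practice.

Two questions remain open. Our hard algorithm pushes computed values and looks up a table in its input, so for algorithms that only scan their input we prove optimality only among black-box transformations. In particular, we prove no lower bound for deterministic context-free languages. We also do not determine the trade-off for workspaces of $o(\log n)$ variables.

\end{document}
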